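# One-step proofs of nonasymptotic bounds for annealed and adaptive Feynman–Kac particle models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feynman–Kac particle models approximate a flow of probability measures by selecting and mutating a finite population. Giraud and Del Moral proved a time-uniform concentration inequality for these models, and an $L^p$ error bound for a model with an adaptive temperature schedule. We give short proofs of both theorems, with better constants. Each proof examines a single step of the algorithm. The first needs only Hoeffding's lemma, and no semigroup estimate. The second uses the fact that the empirical and the limiting potentials are ordered, and never estimates the random temperature.

## Introduction

Feynman–Kac (FK) particle methods approximate probability measures $\eta_0,\eta_1,\ldots$ by the empirical measures of $N$ interacting particles [6]. At each step the particles are selected according to a potential function and then moved by a Markov kernel. In annealed models the targets are Boltzmann–Gibbs measures at decreasing temperatures. In adaptive models each new temperature is computed from the current population.

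Giraud and Del Moral [10] bounded the error of these algorithms in terms of the oscillations of the potentials and the Dobrushin coefficients of the kernels. For their concentration theorem, they estimate the FK semigroup between every pair of times [10, Lemmas 6 and 8–11]. They insert these estimates in a theorem of Del Moral and Rio [8], which in turn rests on a second-order expansion of the semigroup. For their adaptive theorem, they control the random temperature increment by inverting an empirical Laplace transform, and then propagate the resulting perturbation [10, Lemmas 16 and 17].

This article replaces these steps by two observations. In the standard model, the conditional mean of the error is dominated in absolute value by a contracted error from the previous generation. Its sign is lost, but the hyperbolic cosine does not see signs, so Hoeffding's lemma can be iterated directly. In the adaptive model, the difference between the empirical and the limiting potential has constant sign. Its $L^1$ norm is therefore the absolute value of its integral, which the adaptation rule gives exactly.

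Several ingredients are known. Induction on time is a classical route to particle error bounds; see [5, 15], and [9] for exponential inequalities. The one-step contraction in Lemma 5 is the computation behind [10, Lemma 17], where it is used for $L^p$ norms. Bounding the bias of a ratio by a product of two fluctuations is standard in importance sampling; see [1]. Our ordered potentials are analogous to the nested level sets of adaptive splitting, studied in [4]. Under different hypotheses, [3] gives limit theorems for fully adaptive algorithms, [13] gives finite-sample guarantees for adaptive path selection, and [7] gives time-uniform perturbation bounds on noncompact spaces.

The results are stated next. Section 1 describes the particle systems and the sampling error of one generation. Section 2 proves the concentration theorem, and Section 3 applies it to annealing. Section 4, which depends only on Section 1, proves the adaptive theorem. The Appendix treats a moment inequality for independent variables and a complement on normalizing constants.

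## Statement of the results

Let $G_n$ be bounded positive functions and $M_n$ Markov kernels on a state space $E$. Starting from $\eta_0$, the FK flow is
$$
\eta_n(f)=\frac{\eta_{n-1}(G_n\,M_nf)}{\eta_{n-1}(G_n)} .
$$
We write $\eta_n^N$ for its $N$-particle approximation (Section 1.2), and set
$$
g_n=\frac{\sup G_n}{\inf G_n},\qquad b_n=b(M_n),\qquad b(K)=\sup_{x,x',A}|K(x,A)-K(x',A)| .
$$

**Theorem 1.** *Suppose that $g_n\le g<\infty$ and $b_ng_n\le\rho<1$ for all $n\ge1$. Let $n\ge0$, $N\ge1$, $y\ge0$ and $\operatorname{osc}(f)\le1$. Then, with probability greater than $1-e^{-y}$,*
$$
\eta_n^N(f)-\eta_n(f)\le\frac{g-1}{4(1-\rho)(1-\rho^2)N}+\sqrt{\frac{y}{(1-\rho^2)N}} .
$$

Theorem 1 of [10] assumes $g_n\le g$ and $b_n\le a/(g(1+a))$ for some $a\in(0,1)$. Its threshold is
$$
\frac{4g^2(1+a)^2}{1-a}\cdot\frac{1+2y+2\sqrt y}{N}+\frac{2\sqrt2}{\sqrt{1-a^2}}\sqrt{\frac yN}.
$$
Under those assumptions we may take $\rho=1/2$, which gives the smaller threshold
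$$
\tau_N(y):=\frac{2(g-1)}{3N}+\sqrt{\frac{4y}{3N}} .
$$

For the annealed model, let $V$ be a bounded function and $m$ a probability measure. Take
$$
\eta_n\propto e^{-\beta_nV}m,\qquad G_n=e^{-\Delta_nV},\qquad \Delta_n=\beta_n-\beta_{n-1}\ge0,\qquad \beta_0\ge0,
$$
with kernels $M_n$ that leave $\eta_n$ invariant.

**Corollary 2.** *Suppose that $\Delta_n\le\Delta$, and put $g=e^{\Delta\operatorname{osc}(V)}$. Let $M_n=P_n^{m_n}$, where $\eta_nP_n=\eta_n$ and, for some $\delta>0$ and $L\ge0$,*
$$
b(P_n)\le1-\delta e^{-\beta_nL},\qquad m_n\ge\delta^{-1}e^{\beta_nL}\log(2g).
$$
*Then for $0<\ell'<\ell$ and $y\ge0$, with probability greater than $1-e^{-y}$,*
$$
\eta_n^N(V\ge\inf V+\ell)\le\frac{e^{-\beta_n(\ell-\ell')}}{m(V\le\inf V+\ell')}+\tau_N(y).
$$

For the adaptive model, normalize $\inf V=0$ and fix $\varepsilon\in(0,1]$. The limiting and the empirical increments are defined by
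$$
\eta_{n-1}(e^{-\Delta_nV})=\varepsilon=\eta^N_{n-1}(e^{-\Delta_n^NV}).
$$
As in [10, Theorem 3], selection uses $\Delta_n^N$ and mutation uses the limiting kernel $M_n$. For integers $p\ge1$, define $B_p$ by
$$
B_{2k}^{2k}=\frac{(2k)!}{2^kk!},\qquad B_{2k+1}^{2k+1}=\frac{(2k+1)!}{2^kk!\sqrt{2k+1}} .
$$

**Theorem 3.** *In the adaptive model, for all integers $p,N\ge1$ and $n\ge0$, and all $f$ with $\|f\|_\infty\le1$,*
$$
\mathbb E\big(|\eta_n^N(f)-\eta_n(f)|^p\big)^{1/p}\le\frac{B_p}{\sqrt N}\sum_{k=0}^n\ \prod_{i=k+1}^n\frac{3b_i}{2\varepsilon}.
$$

Theorem 3 of [10] is this inequality with the factors
$$
b_ig_i(1+c_i),\qquad c_i=\frac{V_{\max}e^{\Delta_iV_{\max}}}{\varepsilon\,\eta_{i-1}(V)},
$$
in place of $3b_i/(2\varepsilon)$. It follows from ours, because $c_i\ge1$ and $\varepsilon=\eta_{i-1}(G_i)\ge\inf G_i=1/g_i$. Our bound is uniform in time as soon as $\sup_ib_i<2\varepsilon/3$, even when $\eta_i(V)\to0$ and hence $c_i\to\infty$.

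## 1. Some preliminaries

### 1.1. Notation

The space $E$ is Polish, and test functions are bounded and measurable. We write $\operatorname{osc}(f)=\sup f-\inf f$ and $\Psi_G(\mu)(f)=\mu(Gf)/\mu(G)$. The $L^p$ norm of a random variable is $\|\cdot\|_p$. The Dobrushin coefficient $b(K)$ is the best constant in
$$
\operatorname{osc}(Kf)\le b(K)\operatorname{osc}(f). \tag{1.1}
$$

### 1.2. The particle systems

The particles $\zeta_0^1,\ldots,\zeta_0^N$ are independent with law $\eta_0$, and $\eta_n^N=\frac1N\sum_i\delta_{\zeta_n^i}$. Step $n$ uses a potential $G_n^N$ and a constant $\kappa_n\ge0$ with $\kappa_nG_n^N\le1$. In the standard model $G_n^N=G_n$. In the adaptive model $G_n^N=e^{-\Delta_n^NV}$ and $\kappa_n=1$.

Independently of the others, each particle $\zeta_{n-1}^i$ is kept with probability $\kappa_nG_n^N(\zeta_{n-1}^i)$, and is otherwise redrawn from $\Psi_{G_n^N}(\eta_{n-1}^N)$. It then moves according to $M_n$.

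Let $\mathcal F_n$ be the history up to time $n$, with $\mathcal F_{-1}$ trivial. Given $\mathcal F_{n-1}$, the $\zeta_n^i$ are independent, and for $n\ge1$ the average of their laws is $\Psi_{G_n^N}(\eta_{n-1}^N)M_n$. Denote the error and its conditional mean by
$$
D_n(f)=\eta_n^N(f)-\eta_n(f),\qquad R_n(f)=\mathbb E(D_n(f)\mid\mathcal F_{n-1}).
$$
Then $R_0=0$, and for $n\ge1$,
$$
R_n(f)=\frac{\eta_{n-1}^N(G_n^N\,M_nf)}{\eta_{n-1}^N(G_n^N)}-\frac{\eta_{n-1}(G_n\,M_nf)}{\eta_{n-1}(G_n)} . \tag{1.2}
$$
Neither $D_n(f)$ nor $R_n(f)$ changes when a constant is added to $f$.

### 1.3. Local sampling errors

Given $\mathcal F_{n-1}$, the difference $D_n(f)-R_n(f)$ is an average of $N$ independent centered variables, each confined to an interval of length $\operatorname{osc}(f)$.

Hoeffding's lemma [12] says that $\mathbb Ee^X\le e^{l^2/8}$ when $X$ is centered and confined to an interval of length $l$. Hence
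$$
\mathbb E\big(e^{\pm D_n(f)}\mid\mathcal F_{n-1}\big)\le e^{\operatorname{osc}(f)^2/(8N)}\,e^{\pm R_n(f)} .
$$
Averaging over the two signs and taking expectations gives
$$
\mathbb E\cosh D_n(f)\le e^{\operatorname{osc}(f)^2/(8N)}\ \mathbb E\cosh R_n(f). \tag{1.3}
$$

For moment bounds we use the same Khintchine inequality as [10, (4.4)]. It is not needed for Theorem 1. Because the exact constant matters here, a proof is included in Appendix A.1.

**Lemma 4.** *If $Y_1,\ldots,Y_N$ are independent with values in $[-1,1]$, then $\|\sum_i(Y_i-\mathbb EY_i)\|_p\le B_p\sqrt N$ for every integer $p\ge1$.*

Fix $p$ and put $e_n=\sup_{\operatorname{osc}(f)\le1}\|D_n(f)\|_p$. Lemma 4, applied conditionally, and the triangle inequality give
$$
e_n\le\frac{B_p}{2\sqrt N}+\sup_{\operatorname{osc}(f)\le1}\|R_n(f)\|_p . \tag{1.4}
$$

## 2. Uniform estimates

In this section $G_n^N=G_n$, and the hypotheses of Theorem 1 hold.

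### 2.1. A one-step estimate

Put $w_n=G_n/\eta_{n-1}(G_n)$. Since $\eta_{n-1}(w_n)=1$, we have $\inf w_n\le1\le\sup w_n=g_n\inf w_n$. In particular, $w_n\ge1/g$ and $\operatorname{osc}(w_n)\le g-1$.

**Lemma 5.** *Let $n\ge1$ and $\eta_n(f)=0$, and put $h=w_nM_nf$. Then*
$$
R_n(f)=\frac{D_{n-1}(h)}{\eta_{n-1}^N(w_n)},\qquad \operatorname{osc}(h)\le\rho\,(\inf w_n)\operatorname{osc}(f).
$$

*Proof.* We have $\eta_{n-1}(h)=\eta_n(f)=0$, so the identity is (1.2). The same equality shows that $\inf M_nf\le0\le\sup M_nf$. Thus $h$ lies between $(\sup w_n)\inf M_nf$ and $(\sup w_n)\sup M_nf$. By (1.1), $\operatorname{osc}(h)\le b_ng_n(\inf w_n)\operatorname{osc}(f)$. ∎

We use the lemma in two ways. Bounding the denominator below by $\inf w_n$ gives, with the deterministic function $\tilde f=h/\inf w_n$,
$$
|R_n(f)|\le|D_{n-1}(\tilde f)|,\qquad\operatorname{osc}(\tilde f)\le\rho\operatorname{osc}(f). \tag{2.1}
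$$
Writing the denominator as $1+D_{n-1}(w_n)$ gives
$$
R_n(f)=D_{n-1}(h)-R_n(f)\,D_{n-1}(w_n),\qquad\operatorname{osc}(h)\le\rho\operatorname{osc}(f). \tag{2.2}
$$

### 2.2. Proof of Theorem 1

Set
$$
\sigma^2=\frac1{4(1-\rho^2)N},\qquad\theta=\frac{(g-1)\sigma^2}{1-\rho}.
$$
The threshold in the theorem is then $\theta+2\sigma\sqrt y$. When working at time $n$, we subtract a constant from $f$ so that $\eta_n(f)=0$.

*Fluctuations.* We claim that for every $n$ and $f$,
$$
\mathbb E\cosh D_n(f)\le e^{\sigma^2\operatorname{osc}(f)^2/2}. \tag{2.3}
$$
For $n=0$ this follows from (1.3). Suppose it holds at time $n-1$. By (1.3) and (2.1),
$$
\mathbb E\cosh D_n(f)\le e^{\operatorname{osc}(f)^2/(8N)}\,\mathbb E\cosh D_{n-1}(\tilde f)\le\exp\Big\{\Big(\frac1{4N}+\rho^2\sigma^2\Big)\frac{\operatorname{osc}(f)^2}2\Big\}.
$$
Since $\frac1{4N}+\rho^2\sigma^2=\sigma^2$, the claim follows. Applying it to $tf$ and letting $t\to0$, we also get
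$$
\|R_n(f)\|_2\le\|D_n(f)\|_2\le\sigma\operatorname{osc}(f).
$$

*Bias.* Let $\theta_n=\sup_{\operatorname{osc}(f)\le1}|\mathbb ED_n(f)|$. Take expectations in (2.2), use $\mathbb ED_n(f)=\mathbb ER_n(f)$, and apply the Cauchy–Schwarz inequality to the product. This gives
$$
\theta_n\le\rho\,\theta_{n-1}+(g-1)\sigma^2 .
$$
As $\theta_0=0$, we have $\theta_n\le\theta$ for all $n$.

*Tail.* Let $X=D_n(f)$ with $\operatorname{osc}(f)\le1$, and let $t\ge0$. We use $e^x=2\cosh x-e^{-x}\le x+2\cosh x-1$, then (2.3), then $2z-1\le z^2$:
$$
\mathbb Ee^{tX}\le t\theta+2e^{t^2\sigma^2/2}-1\le t\theta+e^{t^2\sigma^2}\le e^{t\theta+t^2\sigma^2}.
$$
For $y>0$, Markov's inequality with $t=\sqrt y/\sigma$ yields
$$
\mathbb P(X>\theta+2\sigma\sqrt y)<e^{-y}.
$$
The inequality is strict because $e^{ts}\mathbf 1_{\{X>s\}}<e^{tX}$ everywhere. For $y=0$ it holds because $\mathbb EX\le\theta$. ∎

### 2.3. Moments and normalizing constants

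The long form of the concentration theorem, [10, Theorem 12], contains two further estimates. They also come from (2.1) and (2.2), and are not used elsewhere in this article. Let
$$
\Lambda_n=\frac1n\log\prod_{k=1}^n\frac{\eta_{k-1}^N(G_k)}{\eta_{k-1}(G_k)}
$$
be the logarithmic error per step of the estimated normalizing constant.

**Proposition 6.** *For all $n$ we have $e_n\le B_p/(2(1-\rho)\sqrt N)$. If $\rho\le1/2$, then for $n\ge1$, $y>0$ and either sign,*
$$
\mathbb P\Big(\pm\Lambda_n>\frac{g^3(2+8y)}N+2g\sqrt{\frac y{nN}}\Big)<e^{-y}. \tag{2.4}
$$

The first assertion is immediate, since (1.4) and (2.1) give $e_n\le B_p/(2\sqrt N)+\rho e_{n-1}$. The second is proved in Appendix A.2.

The first assertion implies the moment bound of [10, Theorem 12]. The threshold printed there for $\pm\Lambda_n$ is at least $16g^3(y+\sqrt y)/N+4g\sqrt{2y/(nN)}$, so (2.4) implies that estimate for $y\ge1/64$.

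For small $y$ the printed estimate needs an additional term of order $1/N$, such as the one in (2.4). To see this, take $N=1$, $M_n(x,\cdot)=\eta_0$, and $G_n=G$ not $\eta_0$-almost surely constant. By the law of large numbers and Jensen's inequality, $-\Lambda_n$ tends to a positive constant. The printed threshold, however, tends to $0$ when $n\to\infty$ and then $y\to0$.

## 3. Annealed models

*Proof of Corollary 2.* We have $g_n\le g$ and, by (1.1),
$$
b_n\le(1-\delta e^{-\beta_nL})^{m_n}\le\frac1{2g}.
$$
Apply Theorem 1 with $\rho=1/2$ to the indicator $f$ of $\{V\ge\inf V+\ell\}$. With $U=V-\inf V$, it remains to note that
$$
\eta_n(f)=\frac{m(fe^{-\beta_nU})}{m(e^{-\beta_nU})}\le\frac{e^{-\beta_n\ell}}{e^{-\beta_n\ell'}\,m(U\le\ell')} .\qquad∎
$$

In [10], $P_n=K_{\beta_n}^{k_0}$, where $K_\beta$ is the Metropolis kernel of an $m$-reversible proposal $K$ with $K^{k_0}(x,\cdot)\ge\delta\nu$ for a probability measure $\nu$. The bound on $b(P_n)$ is an external input there, quoted from [2] with $L\le\operatorname{osc}(V)$. Given that input, Corollary 2 contains [10, Theorem 2], since $2g\le g(1+a)/a$.

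The elementary inequality $K_\beta\ge e^{-\beta\operatorname{osc}(V)}K$ verifies our hypothesis with $L=k_0\operatorname{osc}(V)$. We make no claim about the smaller exponent when $k_0>1$.

## 4. An adaptive temperature schedule

### 4.1. The model

As in [10, Section 4], $V$ is bounded, $\inf V=0$ and $m(V=0)=0$. The potentials $G_n=e^{-\Delta_nV}$ and $G_n^N=e^{-\Delta_n^NV}$ take values in $(0,1]$, and are determined by
$$
\eta_{n-1}(G_n)=\varepsilon=\eta_{n-1}^N(G_n^N). \tag{4.1}
$$

These equations have unique solutions almost surely. Indeed, if $\mu(V=0)=0$, then $s\mapsto\mu(e^{-sV})$ decreases strictly and continuously from $1$ to $0$. Moreover, by induction, each particle has a law absolutely continuous with respect to $m$: selection only copies particles, and $M_n$ preserves $\eta_n$, which is equivalent to $m$. So the particles almost surely avoid $\{V=0\}$.

### 4.2. Ordered potentials

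**Lemma 7.** *Almost surely, $\ \eta_{n-1}^N(|G_n^N-G_n|)=|D_{n-1}(G_n)|$.*

*Proof.* Since $V\ge0$, the function $G_n^N-G_n$ is everywhere nonnegative if $\Delta_n^N\le\Delta_n$, and everywhere nonpositive otherwise. Hence, by (4.1),
$$
\eta_{n-1}^N(|G_n^N-G_n|)=|\eta_{n-1}^N(G_n^N)-\eta_{n-1}^N(G_n)|=|\eta_{n-1}(G_n)-\eta_{n-1}^N(G_n)| .\qquad∎
$$

### 4.3. Proof of Theorem 3

Let $n\ge1$ and $\operatorname{osc}(f)\le1$. By (1.1), we can add a constant to $f$ so that $u=M_nf$ satisfies $\|u\|_\infty\le b_n/2$. Both denominators in (1.2) equal $\varepsilon$, so
$$
\varepsilon R_n(f)=D_{n-1}(G_nu)+\eta_{n-1}^N\big((G_n^N-G_n)u\big).
$$
By Lemma 7,
$$
\varepsilon|R_n(f)|\le|D_{n-1}(G_nu)|+\frac{b_n}2\,|D_{n-1}(G_n)| .
$$
The two test functions on the right are deterministic, with $\operatorname{osc}(G_nu)\le b_n$ and $\operatorname{osc}(G_n)\le1$. Taking $L^p$ norms and using (1.4), we obtain
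$$
e_0\le\frac{B_p}{2\sqrt N},\qquad e_n\le\frac{B_p}{2\sqrt N}+\frac{3b_n}{2\varepsilon}\,e_{n-1}.
$$
Iterating proves the theorem, since $\|D_n(f)\|_p\le2e_n$ when $\|f\|_\infty\le1$. ∎

## Appendix

### A.1. Proof of Lemma 4

For even $p\ge6$ the lemma is a case of a theorem of Pinelis [14, Theorem 2.1]. We give a direct proof, using the integration by parts familiar from Stein's method [11].

Write $X_i=Y_i-\mathbb EY_i$ and $S=\sum_iX_i$. It suffices to show that
$$
\mathbb ES^{2k}\le(2k-1)!!\,N^k .
$$
The odd case then follows from $\mathbb E|S|^{2k+1}\le(\mathbb ES^{2k}\,\mathbb ES^{2k+2})^{1/2}$.

Replace each $Y_i$, independently, by a random sign with conditional mean $Y_i$. By Jensen's inequality this cannot decrease $\mathbb ES^{2k}$, so we may assume $Y_i\in\{-1,1\}$. Then $v_i=\mathbb EX_i^2\le1$ and $\mathbb EX_i^4=4v_i-3v_i^2\le3$. Thus $\mathbb ES^2\le N$ and $\mathbb ES^4\le3N+3N(N-1)=3N^2$.

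Now let $k\ge3$, so that $\varphi(s)=|s|^{(k-1)/2}$ is convex. Fix $i$, and let $\mathbb E_i$ denote expectation given all $Y_j$ with $j\ne i$. Under this conditioning, $S$ takes two values $x$ and $x+2$, with probabilities $1-q$ and $q$. Put $\alpha=\varphi(x)$ and $\gamma=\varphi(x+2)$. By convexity,
$$
4\int_0^1(x+2t)^{2k-2}dt\le4\int_0^1\big((1-t)\alpha+t\gamma\big)^4dt=(\alpha^2+\gamma^2)^2-\tfrac15(\alpha-\gamma)^4 .
$$
Therefore
$$
\begin{aligned}
\mathbb E_i(X_iS^{2k-1})&=2q(1-q)\big((x+2)^{2k-1}-x^{2k-1}\big)\\
&\le(2k-1)\,q(1-q)(\alpha^2+\gamma^2)^2\\
&\le(2k-1)\big((1-q)\alpha^4+q\gamma^4\big)=(2k-1)\,\mathbb E_iS^{2k-2}.
\end{aligned}
$$
The last inequality is $((1-q)\alpha^2-q\gamma^2)^2\ge0$. Taking expectations and summing over $i$ gives $\mathbb ES^{2k}\le(2k-1)N\,\mathbb ES^{2k-2}$, and we conclude by induction. ∎

### A.2. Proof of (2.4)

Put $X_k=D_{k-1}(w_k)$, so that $n\Lambda_n=\sum_{k=1}^n\log(1+X_k)$. Define
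$$
f_n=0,\qquad f_{k-1}=w_k-1+w_kM_kf_k .
$$
By backward induction and Lemma 5, $\eta_k(f_k)=0$ and $\operatorname{osc}(f_k)\le2(g-1)$. By (2.2),
$$
D_{k-1}(f_{k-1})=X_k+R_k(f_k)+X_kR_k(f_k).
$$
Summing over $k$ gives $\Lambda_n=A+Q$, where
$$
A=\frac1n\sum_{k=0}^{n-1}\big(D_k(f_k)-R_k(f_k)\big),\qquad Q=\frac1n\sum_{k=1}^n\big(\log(1+X_k)-X_k-X_kR_k(f_k)\big).
$$

Successive conditioning and Hoeffding's lemma give $\mathbb Ee^{\pm2tA}\le e^{2t^2g^2/(nN)}$.

Since $1+X_k\ge1/g$, we have $|\log(1+X_k)-X_k|\le gX_k^2/2$. The first part of Proposition 6 gives $\|R_k(f)\|_{2j}\le\|D_k(f)\|_{2j}\le B_{2j}\operatorname{osc}(f)/\sqrt N$. Hence, for every integer $j\ge1$ and a standard Gaussian variable $Z$,
$$
\|Q\|_j\le\Big(\frac g2+2\Big)(g-1)^2\frac{B_{2j}^2}N\le\frac{g^3}N\|Z^2\|_j .
$$
For $0<t\le N/(8g^3)$, it follows that $\mathbb Ee^{2t|Q|}\le(1-4tg^3/N)^{-1/2}\le e^{4tg^3/N}$. By the Cauchy–Schwarz inequality,
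$$
\mathbb Ee^{\pm t\Lambda_n}\le\exp\Big(\frac{t^2g^2}{nN}+\frac{2tg^3}N\Big).
$$
Markov's inequality with $1/t=8g^3/N+g/\sqrt{nNy}$ gives (2.4). ∎

## References

[1] S. Agapiou, O. Papaspiliopoulos, D. Sanz-Alonso and A. M. Stuart. Importance sampling: intrinsic dimension and computational cost. *Statist. Sci.* **32** (2017), 405–431.

[2] N. Bartoli and P. Del Moral. *Simulation et algorithmes stochastiques.* Cépaduès, 2001.

[3] A. Beskos, A. Jasra, N. Kantas and A. Thiéry. On the convergence of adaptive sequential Monte Carlo methods. *Ann. Appl. Probab.* **26** (2016), 1111–1146.

[4] F. Cérou and A. Guyader. Fluctuation analysis of adaptive multilevel splitting. *Ann. Appl. Probab.* **26** (2016), 3319–3380.

[5] D. Crisan and A. Doucet. A survey of convergence results on particle filtering methods for practitioners. *IEEE Trans. Signal Process.* **50** (2002), 736–746.

[6] P. Del Moral. *Feynman–Kac Formulae.* Springer, 2004.

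[7] P. Del Moral and M. Gerber. A perturbation theory for Feynman–Kac models and their particle interpretations. arXiv:2610.21587 (2026).

[8] P. Del Moral and E. Rio. Concentration inequalities for mean field particle models. *Ann. Appl. Probab.* **21** (2011), 1017–1052.

[9] R. Douc, A. Garivier, E. Moulines and J. Olsson. On the forward filtering backward smoothing particle approximations of the smoothing distribution in general state spaces models. arXiv:0904.0316 (2009).

[10] F. Giraud and P. Del Moral. Nonasymptotic analysis of adaptive and annealed Feynman–Kac particle models. *Bernoulli* **23** (2017), 670–709. arXiv:1209.5654.

[11] L. Goldstein and G. Reinert. Stein's method and the zero bias transformation with application to simple random sampling. *Ann. Appl. Probab.* **7** (1997), 935–952.

[12] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** (1963), 13–30.

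[13] J. Marion, J. Mathews and S. C. Schmidler. Finite sample bounds for sequential Monte Carlo and adaptive path selection using the $L_2$ norm. arXiv:1807.01346.

[14] I. Pinelis. On normal domination of (super)martingales. *Electron. J. Probab.* **11** (2006), 1049–1070.

[15] P. Rebeschini and R. van Handel. Can local particle filters beat the curse of dimensionality? *Ann. Appl. Probab.* **25** (2015), 2809–2866.
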